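\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,enumitem}
\usepackage[unicode]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cMb}{\overline{\mathcal{M}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sn}{sn}
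\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\spanv}{span}

\title{Second-order spectral convergence of graph Laplacians\\ under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\epsilon$-neighborhood graph Laplacians built from $n$ independent samples of a Lipschitz density. The underlying space is a closed $m$-manifold with lower bounds on Ricci curvature and volume and an upper bound on diameter, or a Gromov--Hausdorff limit of such manifolds. For graphs built from Euclidean distances, we bound the eigenvalue error by a uniform constant times $\epsilon^2+\epsilon^{-m}S_\epsilon+(n\epsilon^m)^{-1}+n^{-1/2}$, down to the connectivity scale. Here $S_\epsilon$ measures the distortion of the embedding. The first two terms are sharp. For graphs built from geodesic distances, they are replaced by $\epsilon^{2-\kappa}$ for any $\kappa>0$. The geometric input is a new bound for the average volume deficit of small balls.
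\end{abstract}
\tableofcontents

\section{Introduction}
\subsection*{Background}
The eigenfunctions of the Laplacian describe a closed Riemannian manifold well enough to embed it \cite{BBG}. Laplacian eigenmaps \cite{BN} and diffusion maps \cite{CL} imitate this construction when only $n$ random points of an $m$-dimensional manifold are known. One joins nearby points, say those at distance less than $\epsilon$, and uses the eigenvectors of the resulting graph Laplacian. The accuracy of these methods depends on how fast the spectrum of the graph approaches that of the manifold.

Most known rates assume bounded geometry \cite{BIK,GGHS,CG}. Under this assumption, and for densities slightly better than $C^2$, Garc\'ia Trillos--Li--Venkatraman \cite{GLV} obtained the rate $n^{-2/(m+4)}$ up to logarithms. Divol \cite{Divol} bounded the stochastic part of the error by $(n\epsilon^m)^{-1/2}$ on very general metric measure spaces, which removes the logarithms. Central limit theorems for larger $\epsilon$ are proved in \cite{LGLS,BP}. For singular submanifolds, Aino \cite{Aino} obtained an error $O(\epsilon)$ at $\epsilon=(\log n/n)^{1/(m+2)}$. He assumes bounds on the sectional curvature, the injectivity radius, and the integral of the second fundamental form.

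The closest work to ours is that of Inagaki \cite{Inagaki}, who replaced bounded geometry by bounds on Ricci curvature, volume, and diameter. For the same $\epsilon$, and for $C^2$ densities $\rho$ with $\Hess\log\rho$ bounded above, he bounded the eigenvalue error by
\begin{equation}\label{eq:old}
C\bigl(\epsilon^{\frac{m}{m+2}}+V_{m+2,\epsilon}\,\epsilon^{-\frac{2}{m+2}}+\epsilon^{-m}S_\epsilon\bigr).
\end{equation}
Here $V_{p,\epsilon}$ is the $L^p$ norm of the volume deficit of $\epsilon$-balls, and $S_\epsilon$ measures the distortion of the embedding (Definition~\ref{def:VS}). The middle term is not uniformly small. On a surface with a cone point it does not even tend to zero.

We remove the middle term and the Hessian assumption, and we replace $\epsilon^{m/(m+2)}$ by the optimal $\epsilon^2$.

\subsection*{Main theorems}
Fix $m\ge2$, $K,D,\alpha,\mathcal L,L\ge1$, and $v\in(0,1)$. Let $\cM$ be the class of closed connected Riemannian $m$-manifolds with
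\[
\Ric_g\ge-(m-1)K,\qquad \diam M\le D,\qquad \vol(M)\ge v,
\]
and let $\cMb$ be its Gromov--Hausdorff closure. Let $(M,d_M)\in\cMb$. Let $\rho$ be an $\mathcal L$-Lipschitz probability density on $M$ with $\max\rho\le\alpha\min\rho$. We write $0=\lambda_0<\lambda_1\le\cdots$ for the eigenvalues of
\[
\Delta^N_\rho f=-\rho^{-2}\operatorname{div}(\rho^2\nabla f),
\]
and $f_0,f_1,\dots$ for corresponding eigenfunctions, orthonormal in $L^2(\rho^2\vol)$.

Let $\tilde d$ be a metric on $M$ with $\tilde d\le d_M\le L\tilde d$. We call $\tilde d$ \emph{Euclidean} if $\tilde d(x,y)=|\iota(x)-\iota(y)|$ for some map $\iota\colon M\to\R^d$. The isometric embeddings in the main theorems of \cite{Inagaki} are of this kind. Draw $x_1,\dots,x_n$ independently from $\rho\vol$, and define
\[
(A_n)_{ij}=\one_{\{\tilde d(x_i,x_j)<\epsilon\}},\qquad (D_n)_{ij}=\delta_{ij}\sum_l(A_n)_{il},\qquad L_n=2\epsilon^{-2}(I-D_n^{-1}A_n).
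\]
The eigenvalues of $L_n$ are $0=\lambda_0(L_n)\le\lambda_1(L_n)\le\cdots$. Put
\[
S_\epsilon=(\vol\otimes\vol)\{(x,y):\tilde d(x,y)<\epsilon\le d_M(x,y)\},\qquad
\delta=\epsilon^2+\epsilon^{-m}S_\epsilon+\frac{t}{n\epsilon^m}+\sqrt{\frac tn},
\]
where $t$ is a confidence parameter. We work in the range
\begin{equation}\label{eq:range}
t\ge1,\qquad C\epsilon\le1,\qquad C(t+\log n)\le n\epsilon^m ,
\end{equation}
which reaches the connectivity scale $(\log n/n)^{1/m}$ up to a constant.

\begin{theorem}\label{thm:EV}
For every $k\ge1$ there is $C=C(m,K,D,v,\alpha,\mathcal L,L,k)$ such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\tilde d$ is Euclidean and \eqref{eq:range} holds, then with probability at least $1-Ce^{-t}$,
\[
|\lambda_k-(m+2)\lambda_k(L_n)|\le C\Bigl(\epsilon^2+\epsilon^{-m}S_\epsilon+\frac{t}{n\epsilon^m}+\sqrt{\frac tn}\Bigr).
\]
\item For arbitrary $\tilde d$ and any $\kappa\in(0,1)$, the same holds with $\epsilon^{2-\kappa}$ in place of $\epsilon^2$. The constant then also depends on $\kappa$.
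\end{enumerate}
\end{theorem}

Take $\epsilon=(\log n/n)^{1/(m+2)}$ and $t=\beta\log n$ with $\beta\ge1$ fixed. For large $n$, part (i) improves \eqref{eq:old} to
\begin{equation}\label{eq:new}
|\lambda_k-(m+2)\lambda_k(L_n)|\le C\bigl(\beta\epsilon^2+\epsilon^{-m}S_\epsilon\bigr)
\end{equation}
with probability at least $1-Cn^{-\beta}$. Neither $\epsilon^2$ nor $\epsilon^{-m}S_\epsilon$ can be improved (Proposition~\ref{prop:sharp}).

For the eigenvectors we use the degree-weighted norm and the graph energy,
\[
\cB_n(\phi)=\frac{\sum_i(D_n)_{ii}\phi_i^2}{n(n-1)\omega_m\epsilon^m},\qquad
\cE_n(\phi)=\frac{(m+2)\sum_{i,j}(A_n)_{ij}(\phi_i-\phi_j)^2}{n(n-1)\omega_m\epsilon^{m+2}},
\]
where $\omega_m$ is the volume of the unit ball of $\R^m$. A function on $M$ is identified with its vector of values at the sample points.

\begin{theorem}\label{thm:EF}
For $1\le k\le l$ there is $C=C(m,K,D,v,\alpha,\mathcal L,L,l)$ such that the following holds. Suppose that $\tilde d$ is Euclidean, that \eqref{eq:range} holds, and that
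\[
\gamma:=\min\{\lambda_k-\lambda_{k-1},\ \lambda_{l+1}-\lambda_l,\ 1\}>0 .
\]
Then, with probability at least $1-Ce^{-t}$, for every $\phi$ with $\cB_n(\phi)=1$ in the span of the $k$-th to $l$-th eigenvectors of $L_n$, there is $f\in\spanv\{f_k,\dots,f_l\}$ with $\int_Mf^2\rho^2=1$ and
\[
\cB_n(\phi-f)+\cE_n(\phi-f)\le C\gamma^{-2}\delta .
\]
For arbitrary $\tilde d$ and $\kappa\in(0,1)$, the same holds with $\delta+\epsilon^{2-\kappa}$ in place of $\delta$ and with $C$ depending also on $\kappa$.
\end{theorem}

For a smooth isometric embedding and $1\le p\le2$, we have $\epsilon^{-m}S_\epsilon\le C\epsilon^p\int_M|II|^p$ (Proposition~\ref{prop:II}). With $p=1$, \eqref{eq:new} gives Aino's rate $O(\epsilon)$ without bounds on the sectional curvature or the injectivity radius. With $p=2$ and $\epsilon=n^{-1/(m+2)}$, the eigenvalue error is
\[
O\bigl(n^{-2/(m+2)}\bigr).
\]
This is faster than the rate $n^{-2/(m+4)}$ of \cite{GLV,Divol}, even on a fixed smooth manifold with a smooth density. It does not contradict the minimax lower bound of \cite{GLV}, whose loss includes the $H^1$ error of the eigenfunction. For smooth data, the eigenvector rates of \cite{GLV,Divol} remain better than Theorem~\ref{thm:EF}.

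The geometric result behind these theorems concerns the average volume deficit
\[
V_{1,\epsilon}=\int_M\Bigl(1-\frac{\vol B(x,\epsilon)}{V_K(\epsilon)}\Bigr)dx,
\]
where $V_K(\epsilon)$ is the volume of an $\epsilon$-ball in the space form of curvature $-K$. This quantity was studied in \cite{KLP}. The best uniform bound known to us under a lower Ricci bound is $V_{1,\epsilon}\le C\epsilon$, due to Bru\`e--Mondino--Semola \cite{BMS}.

\begin{theorem}\label{thm:V}
Let $M\in\cMb$ and $0<\epsilon\le1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\kappa\in(0,1)$, we have $V_{1,\epsilon}\le C(m,K,D,v,\kappa)\,\epsilon^{2-\kappa}$.
\item Let $\iota\colon M\to\R^d$ be $1$-Lipschitz, and define $S_\epsilon$ using $\tilde d(x,y)=|\iota(x)-\iota(y)|$. Then
\[
V_{1,\epsilon}\le C(m,K,D,v)\bigl(\epsilon^2+\epsilon^{-m}S_\epsilon\bigr).
\]
\end{enumerate}
\end{theorem}

We do not reach $\kappa=0$ in Theorem~\ref{thm:V}(i), and hence not in Theorem~\ref{thm:EV}(ii). On letting $\epsilon\to0$, the case $\kappa=0$ of Theorem~\ref{thm:V}(i) would bound the total scalar curvature uniformly on $\cM$. This is the closed case of the non-collapsed form of Yau's conjecture \cite[Conjecture 2.18]{Naber}. It is known for K\"ahler manifolds \cite{JL} and, to our knowledge, is open in general. Theorem~\ref{thm:V}(i) is a finite-scale analogue of the $L^p$ curvature bound for $p<1$ of Jiang and Naber \cite[Theorem 2.17]{Naber}. We also prove no lower bound for the two stochastic terms in $\delta$.

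\subsection*{Strategy of the proof}
The proof has three parts.
\begin{enumerate}[label=\textbf{\roman*)}]
\item \textbf{The error is quadratic in the residual.}
We show that the eigenfunctions of $\Delta^N_\rho$ solve the discrete eigenvalue equation up to a residual of size $(\delta+V_{1,\epsilon})^{1/2}$ in the dual energy norm. The use of this norm is due to \cite{GLV} and was developed in \cite{Divol}. As in the classical bounds of Temple and Kato \cite{Kato}, the eigenvalues only see the square of the residual. The bias is computed along the geodesic flow, whose invariance was used for graph Laplacians in \cite{BIK}.
\item \textbf{Fisher information controls the volume deficit.}
We bound $V_{1,\epsilon}$ by the deficit of the Fisher information of the heat kernel, through the entropy studied by Ni \cite{Ni}. The corresponding Fisher metric is central to recent work on scalar curvature and volume growth \cite{Ge,KZ}. We estimate its deficit by the Cram\'er--Rao inequality, using the harmonic charts of Cheeger--Jiang--Naber \cite{CJN} as estimators.
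\item \textbf{The embedding is itself an estimator.}
Using $\iota$ in the Cram\'er--Rao inequality bounds the deficit by the distortion of $\iota$ along all geodesics. The term $S_\epsilon$ only sees minimizing geodesics. The other geodesics cost a small multiple of the deficit, which can be absorbed.
\end{enumerate}

\subsection*{Organization}
Section~\ref{sec:pre} fixes notation and states the results that we quote. Section~\ref{sec:deficit} proves Theorem~\ref{thm:V}. Section~\ref{sec:bias} estimates the bias. Section~\ref{sec:data} collects concentration estimates, and Section~\ref{sec:maps} uses them to compare the discrete and continuous forms. Section~\ref{sec:main} proves Theorems~\ref{thm:EV} and~\ref{thm:EF} and gives examples. Appendix~\ref{app} contains the bounds for eigenfunctions.

\section{Preliminaries}\label{sec:pre}
Positive constants $C$ and $c$ may change from line to line. They depend only on $m,K,D,v,\alpha,\mathcal L,L$ and on the eigenvalue indices and the exponent $\kappa$ under discussion. In Section~\ref{sec:deficit} they depend only on $m,K,D,v,\kappa$. They never depend on the ambient dimension $d$. We put $K'=(m-1)K$.

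\subsection{Weighted Riemannian manifolds and their limit spaces}\label{sec:mfd}
Let $M\in\cM$, and let $\sn_K(r)=K^{-1/2}\sinh(\sqrt Kr)$. For a unit vector $u$, let $\gamma_u$ be the geodesic with initial velocity $u$. Let $\Theta_u(r)$ be the Jacobian of geodesic polar coordinates, set to zero from the cut point on. By the Bishop--Gromov theorem, $\Theta_u(r)/\sn_K(r)^{m-1}$ is non-increasing and at most $1$. Consequently
\[
\theta(x,r):=1-\frac{\vol B(x,r)}{V_K(r)}\in[0,1]
\]
is non-decreasing in $r$, and $cr^m\le\vol B(x,r)\le Cr^m$ for $r\le D$.

Let $\mu$ be the Liouville measure on the unit tangent bundle $UM$, normalized so that each fiber has mass one. The geodesic flow preserves $\mu$. It therefore induces a unitary group $U_s$ on $L^2(\mu)$, whose skew-adjoint generator we denote by $X$. For functions on $M$,
\[
Xf(u)=df(u),\qquad X^2f(u)=\Hess f(u,u),\qquad \int_{UM}Xf\,Xh\,d\mu=\frac1m\int_M\langle\nabla f,\nabla h\rangle .
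\]

Let $\Delta=-\tr\Hess$ and $P_s=e^{-s\Delta}$, with kernel $p_s(x,y)$. For $0<s\le1$, the Li--Yau bounds \cite{LY} give
\begin{equation}\label{eq:gauss}
cs^{-m/2}\one_{\{d_M(x,y)\le\sqrt s\}}\le p_s(x,y)\le Cs^{-m/2}e^{-d_M(x,y)^2/5s}.
\end{equation}
We also use the Bakry--\'Emery inequalities \cite[Section 4.7]{BGL},
\begin{equation}\label{eq:BE}
|\nabla P_sf|^2\le e^{2K's}P_s|\nabla f|^2,\qquad 2se^{-2K's}|\nabla P_sf|^2\le P_s(f^2)-(P_sf)^2,
\end{equation}
and the integrated Bochner inequality
\begin{equation}\label{eq:boch}
\|\Hess f\|_2^2\le\|\Delta f\|_2^2+K'\|\nabla f\|_2^2 .
\end{equation}

We need two results from the structure theory of non-collapsed manifolds.

\begin{theorem}[Cheeger--Jiang--Naber]\label{thm:CJN}
Let $M\in\cM$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\vartheta\in(0,1/2)$ there is $\delta_0=\delta_0(m,K,\vartheta)\in(0,1)$ with the following property. If $R\le\delta_0$ and $\theta(p,8R)\le\delta_0$, then there is a harmonic map $\Psi\colon B(p,R)\to\R^m$ with
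\[
\tfrac12R^{-\vartheta}d_M(x,y)^{1+\vartheta}\le|\Psi(x)-\Psi(y)|\le2d_M(x,y).
\]
\item For $\delta_0>0$ and $0<r'\le r\le1$, the set $\{y\in B(x,r):\theta(y,r')>\delta_0\}$ can be covered by $C(m,K,D,v,\delta_0)(r/r')^{m-2}$ balls of radius $r'$.
\end{enumerate}
\end{theorem}

Part (i) is the rescaled form of \cite[Theorem 7.10]{CJN}, since a ball of almost maximal volume is almost Euclidean \cite{Colding,CC97}. Part (ii) follows from the volume bound \cite[Theorem 1.7]{CJN} for the quantitative stratum of dimension $m-2$. Indeed, at a point $y$ outside that stratum, some ball of radius between $r'$ and $r$ is close to a ball in a cone splitting off $\R^{m-1}$. The only such cone that arises as a non-collapsed limit is $\R^m$ \cite[Section 6]{CC97}. Volume convergence and the monotonicity of $\theta$ then give $\theta(y,r')\le\delta_0$, provided $r$ is small in terms of $\delta_0$. Larger $r$ are handled by a covering.

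Now let $M\in\cMb$, with $\vol$ the $m$-dimensional Hausdorff measure. It is a geodesic space and satisfies the same volume bounds. The operator $\Delta^N_\rho$ is defined by the forms
\[
\cE(f,h)=\int_M\langle\nabla f,\nabla h\rangle\rho^2,\qquad \cB(f,h)=\int_Mfh\,\rho^2
\]
on $H^1(M)$. For every bilinear form we abbreviate $\cE(f,f)$ to $\cE(f)$.

Choose $M_i\in\cM$ converging to $M$ inside a common compact metric space, and let $\Phi_i\colon M_i\to M$ be Borel nearest-point maps. Then $\vol_{M_i}\to\vol_M$ weakly \cite[Theorem 5.9]{CC97}. Extend $\rho$ to the ambient space with the same range and Lipschitz constant, and let $\rho_i$ be its normalized restriction to $M_i$.

We use the following stability properties of Sobolev functions \cite{GMS,AH}.
\begin{itemize}
\item A sequence bounded in $H^1(M_i)$ has a subsequence converging strongly in $L^2$, and along it the energy on each open set is lower semicontinuous.
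\item Every function in $H^1(M)$ is the $L^2$ limit of a sequence with converging total energies.
\end{itemize}
By the Portmanteau theorem, both properties persist when the energies are weighted by the uniformly converging functions $\rho_i^2$. Hence the weighted spectra converge \cite{KS}. Combining this with the uniform Lipschitz bound of Lemma~\ref{lem:eig}, we obtain, along a subsequence and for a suitable orthonormal eigenbasis $\{f_j\}$ on $M$,
\begin{equation}\label{eq:spec}
\lambda_j(M_i,\rho_i)\to\lambda_j,\qquad \|f^i_j-f_j\circ\Phi_i\|_\infty\to0\qquad(j\ge0).
\end{equation}
We fix this basis; the main theorems do not depend on the choice. Lemma~\ref{lem:eig} now gives, for every $M\in\cMb$,
\begin{equation}\label{eq:eig}
cj^{2/m}-1\le\lambda_j\le C_j,\qquad \|f_j\|_\infty+\Lip f_j\le C_j ,
\end{equation}
where $c$ does not depend on $j$.

\subsection{Error-controlling integrals and nonlocal forms}
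The following quantities are those of \cite{Inagaki}.

\begin{definition}\label{def:VS}
For $M\in\cMb$ and a continuous pseudo-metric $\tilde d\le d_M$, put
\[
V_{p,\epsilon}=\|\theta(\cdot,\epsilon)\|_{L^p(M)},\qquad S_\epsilon=(\vol\otimes\vol)\{\tilde d<\epsilon\le d_M\}.
\]
We also put $\eta=\epsilon^2+V_{1,\epsilon}+\epsilon^{-m}S_\epsilon$.
\end{definition}

Let $\cA=\{\tilde d<\epsilon\}\subset M\times M$ and $a=\one_{\cA}/(\omega_m\epsilon^m)$. The nonlocal forms are
\begin{align*}
\cE_\epsilon(f,h)&=\frac{m+2}{\epsilon^2}\iint a(x,y)\bigl(f(x)-f(y)\bigr)\bigl(h(x)-h(y)\bigr)\rho(x)\rho(y)\,dx\,dy,\\
\cB_\epsilon(f,h)&=\iint a(x,y)f(x)h(x)\rho(x)\rho(y)\,dx\,dy .
\end{align*}

\begin{remark}\label{rem:generic}
All these quantities are left-continuous in $\epsilon$. When we pass an inequality to a limit space, we may therefore assume that $\{\tilde d=\epsilon\}$ and $\{d_M=\epsilon\}$ are null sets in $M\times M$. This excludes only countably many $\epsilon$.
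\end{remark}

\subsection{Graph Laplacians and their quadratic forms}
We use $\cE_n$ and $\cB_n$ also for the symmetric bilinear forms on $\R^n$ associated with the quadratic forms in the introduction. Then
\[
\cE_n(\phi,\psi)=(m+2)\cB_n(L_n\phi,\psi).
\]
Thus the numbers $\hat\lambda_j:=(m+2)\lambda_j(L_n)$ are the min-max values of $\cE_n/\cB_n$. We write
\[
\|\phi\|_{1,n}^2=\cE_n(\phi)+\cB_n(\phi).
\]

\section{Bounds for the volume deficit}\label{sec:deficit}
In this section $M\in\cM$, except in the last step of the proof of Theorem~\ref{thm:V}.

\subsection{Fisher information of the heat kernel}
For $0<s\le1$, define
\[
I_s(x)=\int_M\frac{|\nabla_xp_s(x,y)|^2}{p_s(x,y)}\,dy,\qquad w_s=(m-2sI_s)_+\in[0,m].
\]
In Euclidean space, $w_s$ vanishes.

\begin{lemma}\label{lem:entropy}
For $0<r\le1$,
\[
V_{1,r}\le Cr^2+C\int_0^{r^2}\|w_s\|_1\,\frac{ds}{s}.
\]
\end{lemma}
\begin{proof}
Consider the entropy
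\[
\mathcal N(x,s)=-\int_Mp_s(x,y)\log p_s(x,y)\,dy-\frac m2\log(4\pi es).
\]
By the short-time asymptotics of the heat kernel on a closed manifold, $\mathcal N(\cdot,s)\to0$ uniformly as $s\to0$; see \cite{Ni}. The heat equation and the symmetry of $p_s$ give
\begin{equation}\label{eq:Nlow}
\frac d{ds}\int_M\mathcal N(x,s)\,dx=\int_M\Bigl(I_s-\frac m{2s}\Bigr)\ge-\frac{\|w_s\|_1}{2s}.
\end{equation}

For an upper bound, fix $x$ and write $d_x=d_M(x,\cdot)$. The Laplacian comparison theorem gives $-\Delta d_x^2\le2m+Cd_x^2$ in the sense of distributions. Hence $\int d_x^2\,p_s(x,\cdot)\le2ms+Cs^2$. Jensen's inequality in the form $-\int p\log p\le\log\int e^{-\varphi}+\int\varphi p$, with $\varphi=d_x^2/4s$, yields
\[
\mathcal N(x,s)\le\log\Bigl((4\pi s)^{-m/2}\int_Me^{-d_x^2/4s}\Bigr)+Cs .
\]
The argument of the logarithm equals
\[
(4\pi s)^{-m/2}\int_0^\infty\frac{R}{2s}e^{-R^2/4s}V_K(R)\bigl(1-\theta(x,R)\bigr)\,dR .
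\]
This is at most $1+Cs-c\,\theta(x,\sqrt s)$, because $\theta\ge0$ and $\theta(x,R)\ge\theta(x,\sqrt s)$ for $R\ge\sqrt s$. Therefore $\mathcal N(x,s)\le Cs-c\,\theta(x,\sqrt s)$. Take $s=r^2$, integrate in $x$, and use \eqref{eq:Nlow}.
\end{proof}

For a $C^2$ map $F\colon M\to\R^d$, define two fields of symmetric $d\times d$ matrices and a function by
\[
\Sigma_s=\frac{P_s(F\otimes F)-P_sF\otimes P_sF}{2s},\qquad G_s=(dP_sF)(dP_sF)^*,\qquad b_s=\tr\bigl(\Sigma_s-e^{-2K's}G_s\bigr).
\]
Applying \eqref{eq:BE} to the linear functionals of $F$ gives $\Sigma_s\ge e^{-2K's}G_s$.

\begin{lemma}[Cram\'er--Rao bound]\label{lem:CR}
If $\Sigma_s(x)$ has $m$ eigenvalues that are at least $\lambda>0$, then $w_s(x)\le b_s(x)/\lambda$. Moreover,
\begin{equation}\label{eq:b}
\int_Mb_s\le2s\bigl(\|\Delta F\|_2^2+K'\|\nabla F\|_2^2\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_m$ be orthonormal eigenvectors of $\Sigma_s(x)$ with eigenvalues $\sigma_j\ge\lambda$. The functions
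\[
y\mapsto(2s\sigma_j)^{-1/2}\langle e_j,F(y)-P_sF(x)\rangle
\]
are orthonormal in $L^2(p_s(x,y)\,dy)$. Apply Bessel's inequality to each component of $\nabla_x\log p_s(x,\cdot)$. Since $\int\nabla_xp_s(x,y)\,dy=0$, we obtain
\[
2sI_s(x)\ge\sum_{j=1}^m\frac{\langle G_se_j,e_j\rangle}{\sigma_j}.
\]
Hence
\[
m-2sI_s(x)\le\sum_{j=1}^m\frac{\langle(\Sigma_s-e^{-2K's}G_s)e_j,e_j\rangle}{\sigma_j}\le\frac{b_s(x)}\lambda .
\]
For the second claim, the spectral theorem gives
\begin{gather*}
\int_M\tr\Sigma_s=\frac{\|F\|_2^2-\|P_sF\|_2^2}{2s}\le\|\nabla F\|_2^2,\\
e^{-2K's}\|\nabla P_sF\|_2^2\ge\|\nabla F\|_2^2-2s\bigl(\|\Delta F\|_2^2+K'\|\nabla F\|_2^2\bigr).
\end{gather*}
Subtracting proves \eqref{eq:b}.
\end{proof}

\subsection{An estimate from harmonic charts}
\begin{proposition}\label{prop:decay}
For $\kappa\in(0,1)$, $x\in M$, and $r,s\in(0,1]$,
\[
\int_{B(x,r)}w_s\le Cr^m(s/r^2)^{1-\kappa}.
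\]
\end{proposition}
\begin{proof}
Put $\vartheta=2\kappa/(m+2)$, and take $\delta_0$ from Theorem~\ref{thm:CJN}(i). We first show that if $R\le\delta_0$ and $\theta(p,8R)\le\delta_0$, then
\begin{equation}\label{eq:regular}
\int_{B(p,R/4)}w_s\le CR^m(s/R^2)^{1-\kappa}.
\end{equation}
Since $w_s\le m$, we may assume $\sqrt s\le R/4$. Let $\Psi$ be the harmonic chart, normalized by $\Psi(p)=0$. By \cite[Theorem 6.33]{CC96}, there is a cutoff $\varphi$ supported in $B(p,R)$, equal to $1$ on $B(p,R/2)$, with $R|\nabla\varphi|+R^2|\Delta\varphi|\le C$. The map $F=\varphi\Psi$ satisfies $|\nabla F|\le C$ and $|\Delta F|\le C/R$. So \eqref{eq:b} gives $\int b_s\le CsR^{m-2}$.

Let $y\in B(p,R/4)$. By invariance of domain and the lower bound for $\Psi$, the image of $B(y,\sqrt s)$ contains the ball about $\Psi(y)$ of radius $r_1=\frac12\sqrt s\,(\sqrt s/R)^{\vartheta}$. The Jacobian of $\Psi$ is at most $2^m$. For every unit vector $e$ and every $z\in\R$, the lower bound in \eqref{eq:gauss} therefore gives
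\[
\int_M|\langle e,F\rangle-z|^2\,p_s(y,\cdot)\ge cs^{-m/2}r_1^{m+2}\ge cs\,(s/R^2)^{\kappa}.
\]
Thus all $m$ eigenvalues of $\Sigma_s(y)$ are at least $c(s/R^2)^\kappa$, and Lemma~\ref{lem:CR} proves \eqref{eq:regular}.

Now put $R_j=2^{-j}\delta_0r/8$ and $Z_j=\{y\in B(x,r):\theta(y,8R_j)>\delta_0\}$ for $j\ge0$, and put $Z_{-1}=B(x,r)$. These sets decrease, and their intersection is empty because $M$ is smooth. By Theorem~\ref{thm:CJN}(ii), the set $Z_{j-1}\setminus Z_j$ is covered by $C2^{j(m-2)}$ balls of radius $R_j/4$ with centers in that set. Applying \eqref{eq:regular} to each ball gives
\[
\int_{B(x,r)}w_s\le C\sum_{j\ge0}2^{j(m-2)}R_j^m(s/R_j^2)^{1-\kappa}\le Cr^m(s/r^2)^{1-\kappa}\sum_{j\ge0}2^{-2\kappa j}.\qedhere
\]
\end{proof}

\subsection{An estimate from a Euclidean map}
Let $\iota\colon M\to\R^d$ be smooth and $1$-Lipschitz, so that $|\nabla\iota|^2\le m$. Define
\[
e(T)=T+\int_M\bigl(m-|\nabla P_T\iota|^2\bigr).
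\]
By the spectral theorem, $e$ is increasing and concave, with $e(0)\ge0$ and $e'(T)=1+2\|\Delta P_T\iota\|_2^2$. Hence
\begin{equation}\label{eq:e}
e(2T)\le2e(T),\qquad 1+2\|\Delta P_T\iota\|_2^2\le e(T)/T .
\end{equation}

The next estimate is linear in $e(T)$. Its exponent $3/4$ is not optimal; what matters is that it exceeds $1/2$.

\begin{proposition}\label{prop:linear}
For $0<r^2\le T\le1$, we have $V_{1,r}\le C(r^2/T)^{3/4}e(T)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:entropy} and $e(T)\ge T$, it suffices to prove
\begin{equation}\label{eq:wlin}
\|w_s\|_1\le C(s/T)^{3/4}e(T)\qquad(0<s\le T).
\end{equation}
We apply Lemma~\ref{lem:CR} to $F=P_T\iota$. By \eqref{eq:b} and \eqref{eq:e}, $\int b_s\le C(s/T)e(T)$.

By \eqref{eq:BE}, the eigenvalues of $(dP_sF)^*(dP_sF)$ on $T_xM$ are at most $e^{4K'T}$. Put
\[
q=me^{4K'T}-|\nabla P_sF|^2\in[0,C].
\]
Where $q\le1/2$, each of these $m$ eigenvalues is at least $1/2$, so $\Sigma_s$ has $m$ eigenvalues that are at least $c$. Therefore, everywhere on $M$,
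\begin{equation}\label{eq:split}
w_s\le Cb_s+4q^2w_s .
\end{equation}
We have $\int q\le CT+e(T+s)$ and $|\nabla q|\le C|\Hess P_sF|$. So \eqref{eq:boch} and \eqref{eq:e} give
\begin{equation}\label{eq:q}
T^{-1}\|q\|_2^2+\|\nabla q\|_2^2\le Ce(T)/T .
\end{equation}

We may assume $w_s\not\equiv0$. Let
\[
h=\int_0^\infty e^{-\tau/T}P_\tau w_s\,d\tau>0,\qquad\text{so that}\qquad\Delta h+h/T=w_s .
\]
Cover $M$ by balls of radius $\sqrt\tau$ with bounded overlap. Proposition~\ref{prop:decay} with $\kappa=1/4$ and the upper bound in \eqref{eq:gauss} give $P_\tau w_s\le C(s/\tau)^{3/4}$ for $\tau\le1$. The maximum principle then gives $P_\tau w_s\le Cs^{3/4}$ for $\tau\ge1$. Hence $\sup h\le Cs^{3/4}T^{1/4}$. Moreover,
\[
\int_Mq^2\,\frac{\Delta h}h=\int_M\Bigl(2q\frac{\langle\nabla q,\nabla h\rangle}h-q^2\frac{|\nabla h|^2}{h^2}\Bigr)\le\|\nabla q\|_2^2 .
\]
Using \eqref{eq:q}, we conclude that
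\[
\int_Mq^2w_s\le(\sup h)\int_Mq^2\Bigl(\frac{\Delta h}{h}+\frac1T\Bigr)\le C(s/T)^{3/4}e(T).
\]
Together with \eqref{eq:split}, this proves \eqref{eq:wlin}.
\end{proof}

Put $W=X\iota\colon UM\to\R^d$, so that $|W|\le1$, and let $\mathsf A_r=r^{-1}\int_0^rU_s\,ds$. Then
\[
\mathsf A_rW(u)=\frac{\iota(\gamma_u(r))-\iota(\gamma_u(0))}{r}.
\]
The average distortion along all geodesics of length $r$ is
\[
\sigma(r)=\int_{UM}\bigl(1-|\mathsf A_rW|^2\bigr)\,d\mu .
\]

\begin{lemma}\label{lem:flow}
For $0<r\le1$, we have $e(r^2)\le r^2+C\sigma(r)$.
\end{lemma}
\begin{proof}
Norms of functions on $UM$ are taken in $L^2(\mu)$. The quantity $\sigma(r)$ is the sum of the two non-negative terms
\[
\vol(M)-\|W\|^2\qquad\text{and}\qquad\|W\|^2-\|\mathsf A_rW\|^2 .
\]
The first equals $e(0)/m$. So it remains to show that $Y:=\|\nabla\iota\|_2^2-\|\nabla P_{r^2}\iota\|_2^2$ is at most $C\sigma(r)$.

Let $\mathsf B=\mathsf A_r^*\mathsf A_r$. In the spectral representation $X=i\xi$, this is multiplication by $\sinc^2(r\xi/2)$, where $\sinc z=\sin z/z$. The second term above equals $\langle(1-\mathsf B)W,W\rangle$. Since $0\le\mathsf B\le1$ and $z^2\sinc^4z\le C(1-\sinc^2z)$ on $\R$, we get
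\[
\|(1-\mathsf B)W\|^2\le\sigma(r),\qquad\|X\mathsf BW\|^2\le Cr^{-2}\sigma(r).
\]
Let $h=\iota-P_{2r^2}\iota$. The spectral theorem for $\Delta$ gives
\[
Y=\int_M\langle\nabla\iota,\nabla h\rangle,\qquad\|\nabla h\|_2^2\le Y,\qquad\|h\|_2^2\le2r^2Y .
\]
Therefore
\[
\frac Ym=\langle W,Xh\rangle=\langle(1-\mathsf B)W,Xh\rangle-\langle X\mathsf BW,h\rangle\le C\sqrt{\sigma(r)\,Y}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:V}]
\emph{Step 1: part \textup{(i)} on manifolds.}
Cover $M$ by at most $C$ unit balls. Proposition~\ref{prop:decay}, with $\kappa/2$ in place of $\kappa$, gives $\|w_s\|_1\le Cs^{1-\kappa/2}$. Lemma~\ref{lem:entropy} then gives (i).

\emph{Step 2: part \textup{(ii)} for smooth $M$ and $\iota$.}
Let $N\ge4$ be an integer, to be fixed below. Constants that depend on $N$ are written $C_N$. We may assume $N\epsilon\le1$, since otherwise $V_{1,\epsilon}\le C\le C_N\epsilon^2$.

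Call $u\in UM$ \emph{good} if $\Theta_u(2\epsilon)\ge\frac12\sn_K(2\epsilon)^{m-1}$, and \emph{bad} otherwise. For bad $u$ we have $\Theta_u\le\frac12\sn_K^{m-1}$ on $[2\epsilon,4\epsilon]$. Hence
\begin{equation}\label{eq:bad}
\mu(\text{bad})\le CV_{1,4\epsilon}.
\end{equation}
For good $u$, the geodesic $\gamma_u$ minimizes on $[0,2\epsilon]$, and $\Theta_u(s)\ge\frac12s^{m-1}$ there. Put $\ell(u)=\epsilon(1-|\mathsf A_\epsilon W(u)|)\in[0,\epsilon]$. If $\epsilon\le s<\epsilon+\ell(u)$, then
\[
|\iota(\gamma_u(s))-\iota(\gamma_u(0))|\le\epsilon-\ell(u)+(s-\epsilon)<\epsilon\le d_M(\gamma_u(s),\gamma_u(0)).
\]
Polar coordinates now give $S_\epsilon\ge c\epsilon^{m-1}\int_{\text{good}}\ell\,d\mu$. Consequently
\begin{equation}\label{eq:good}
\int_{\text{good}}\bigl(1-|\mathsf A_\epsilon W|^2\bigr)\,d\mu\le C\epsilon^{-m}S_\epsilon .
\end{equation}

Fix $u$, and write $W(s)=U_sW(u)$. For an interval $J$ on which $W$ has mean $W_J$, put
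\[
\sigma_J:=1-|W_J|^2=\frac1{|J|}\int_J\bigl(1-|W|^2\bigr)+\frac1{|J|}\int_J|W-W_J|^2 .
\]
The intervals $J_j=[j\epsilon/2,\,j\epsilon/2+\epsilon]$, $0\le j\le2N-2$, cover $[0,N\epsilon]$, and consecutive ones share half their length. Thus $|W_{J_j}-W_{J_{j+1}}|^2\le C(\sigma_{J_j}+\sigma_{J_{j+1}})$. The displayed identity then implies
\[
\sigma_{[0,N\epsilon]}\le C_N\sum_j\sigma_{J_j}.
\]
We use this bound when all the vectors $\gamma_u'(j\epsilon/2)$ are good, and the bound $\sigma_{[0,N\epsilon]}\le1$ otherwise. By the invariance of $\mu$, \eqref{eq:bad}, and \eqref{eq:good},
\[
\sigma(N\epsilon)\le C_N\epsilon^{-m}S_\epsilon+CN\,V_{1,4\epsilon}.
\]
Proposition~\ref{prop:linear}, with $r=4\epsilon$ and $T=N^2\epsilon^2$, and Lemma~\ref{lem:flow} yield
\[
V_{1,4\epsilon}\le CN^{-3/2}\bigl(N^2\epsilon^2+\sigma(N\epsilon)\bigr)\le C_N\bigl(\epsilon^2+\epsilon^{-m}S_\epsilon\bigr)+CN^{-1/2}V_{1,4\epsilon}.
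\]
Choose $N$ so that $CN^{-1/2}\le1/2$. Since $V_{1,\epsilon}\le V_{1,4\epsilon}$, this proves (ii).

\emph{Step 3: limit spaces and non-smooth maps.}
Take $M_i$ and $\Phi_i$ as in Section~\ref{sec:mfd}, and take $\epsilon$ as in Remark~\ref{rem:generic}. The product measures converge weakly, so $V_{1,\epsilon}(M_i)\to V_{1,\epsilon}(M)$. This proves (i).

For (ii), let $\tau_i\to0$ be positive numbers bounding the distortion of $\Phi_i$. For each unit vector $e$, the function $\varphi=\langle e,\iota\circ\Phi_i\rangle$ is within $\tau_i$ of the $1$-Lipschitz function $\inf_y\{\varphi(y)+d_{M_i}(\cdot,y)\}$. By \eqref{eq:BE} and \eqref{eq:gauss}, the smooth map $P_{\tau_i}(\iota\circ\Phi_i)$ is therefore $(1+C\sqrt{\tau_i})$-Lipschitz and within $C\sqrt{\tau_i}$ of $\iota\circ\Phi_i$. Dividing by $1+C\sqrt{\tau_i}$ gives smooth $1$-Lipschitz maps $\iota_i$ with $\|\iota_i-\iota\circ\Phi_i\|_\infty\to0$. Then $S_\epsilon(M_i,\iota_i)\to S_\epsilon(M,\iota)$, and Step 2 passes to the limit.
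\end{proof}

\section{Geodesic flow: The bias of the nonlocal forms}\label{sec:bias}
From now on $M\in\cMb$, and $\rho$ and $\tilde d$ are as in the introduction. We compare the nonlocal forms with $\cE$ and $\cB$. The error is of order $\eta$ when both arguments are eigenfunctions, and of order $\sqrt\eta$ when only one is.

\begin{proposition}\label{prop:bias}
Let $2L\epsilon\le1$, $j,j'\le N$, and $h\in H^1(M)$. With $C$ depending on $N$,
\begin{align}
|(\cE_\epsilon-\cE)(f_j,f_{j'})|+|(\cB_\epsilon-\cB)(f_j,f_{j'})|&\le C\eta,\label{eq:bias1}\\
|(\cE_\epsilon-\cE)(f_j,h)|+|(\cB_\epsilon-\cB)(f_j,h)|&\le C\sqrt\eta\,\bigl(\cE(h)+\cB(h)\bigr)^{1/2},\label{eq:bias2}\\
|\cE_\epsilon(f_j,h)|&\le C\epsilon^{-1}\sqrt\eta\,\cB(h)^{1/2}.\label{eq:bias3}
\end{align}
\end{proposition}
\begin{proof}
We first take $M\in\cM$. In preparation for the limit, we allow $\cA$ to be any symmetric Borel subset of $\{d_M<2L\epsilon\}$, and we let $S_\epsilon$ be the measure of $\cA\,\triangle\,\{d_M<\epsilon\}$. Write $f=f_j$. By Lemma~\ref{lem:eig}, $\|f\|_\infty+\Lip f+\|\Hess f\|_2\le C$, and the same holds for $f_{j'}$.

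\emph{Step 1: a model measure.}
Define a measure $\pi_\epsilon$ on $M\times M$ by
\[
\int\varphi\,d\pi_\epsilon=\int_0^\epsilon\int_{UM}\varphi\bigl(\gamma_u(0),\gamma_u(r)\bigr)\,d\mu(u)\,\frac{mr^{m-1}}{\epsilon^m}\,dr .
\]
By the invariance of $\mu$ under the flow and under $u\mapsto-u$, this measure is symmetric and has marginals $\vol$. It also satisfies $\int|h(x)-h(y)|^2d\pi_\epsilon\le\epsilon^2\|\nabla h\|_2^2$.

The measure $(\omega_m\epsilon^m)^{-1}\one_{\{d_M<\epsilon\}}\,dx\,dy$ is given by the same formula with the extra factor $\Theta_u(r)/r^{m-1}$. This factor satisfies
\[
\Bigl|1-\frac{\Theta_u(r)}{r^{m-1}}\Bigr|\le Cr^2+C\Bigl(1-\frac{\Theta_u(r)}{\sn_K(r)^{m-1}}\Bigr).
\]
It follows that the total variation measure $\nu=|a\,dx\,dy-\pi_\epsilon|$ has mass at most $C\eta$. The volume comparison also gives $\nu\le C\pi_{2L\epsilon}$.

Let $\cE^\pi$ and $\cB^\pi$ be the nonlocal forms with $\pi_\epsilon$ in place of $a\,dx\,dy$. By the Cauchy--Schwarz inequality,
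\begin{align*}
|(\cE_\epsilon-\cE^\pi)(f,h)|&\le\frac C\epsilon\int|h(x)-h(y)|\,d\nu\le C\min\Bigl\{\eta\Lip h,\ \sqrt\eta\,\|\nabla h\|_2,\ \frac{\sqrt\eta}{\epsilon}\|h\|_2\Bigr\},\\
|(\cB_\epsilon-\cB^\pi)(f,h)|&\le C\int|h(x)|\,d\nu\le C\min\bigl\{\eta\|h\|_\infty,\ \sqrt\eta\,\|h\|_2\bigr\}.
\end{align*}
Since $\epsilon^2\le\eta$, it suffices to prove \eqref{eq:bias1}--\eqref{eq:bias3} for $\cE^\pi$ and $\cB^\pi$ with $\epsilon^2$ in place of $\eta$.

\emph{Step 2: the form $\cB^\pi$.}
Put $\varphi=fh\rho$. By the symmetry of $\pi_\epsilon$,
\[
(\cB^\pi-\cB)(f,h)=\int\varphi(x)\bigl(\rho(y)-\rho(x)\bigr)\,d\pi_\epsilon=-\frac12\int\bigl(\varphi(y)-\varphi(x)\bigr)\bigl(\rho(y)-\rho(x)\bigr)\,d\pi_\epsilon .
\]
The middle expression is $O(\epsilon\|h\|_2)$. The last is $O(\epsilon^2)$ when $h=f_{j'}$.

\emph{Step 3: the form $\cE^\pi$.}
The estimates in this step involve only Sobolev norms of $f$ and $h$ and the Lipschitz norm of $\rho$. So we may take these functions smooth. Define
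\[
H(s_1,s_2,s_3,s_4)=m\int_{UM}(U_{s_1}Xf)(U_{s_2}Xh)(U_{s_3}\rho)(U_{s_4}\rho)\,d\mu .
\]
Then $H(0)=\cE(f,h)$, and
\[
\cE^\pi(f,h)=\int_0^\epsilon\Bigl(\frac1{r^2}\int_0^r\!\!\int_0^rH(s_1,s_2,0,r)\,ds_1\,ds_2\Bigr)\frac{(m+2)r^{m+1}}{\epsilon^{m+2}}\,dr ,
\]
where the outer integral is against a probability measure. The invariance of $\mu$ gives
\begin{equation}\label{eq:inv}
(\partial_1+\partial_2+\partial_3+\partial_4)H=0 .
\end{equation}

Moving $X$ from $h$ to the other three factors shows that $|H|\le C\|h\|_2$. This proves \eqref{eq:bias3}.

Next, $\partial_1H$, $\partial_3H$, and $\partial_4H$ are $O(\|\nabla h\|_2)$. By \eqref{eq:inv}, so is $\partial_2H$. This proves \eqref{eq:bias2}.

Finally, suppose $\|h\|_{H^2}\le C$. A mixed derivative $\partial_i\partial_{i'}H$ with $i\ne i'$ differentiates two different factors once each, so it is bounded by $C$. Differentiating \eqref{eq:inv} shows that the pure second derivatives are bounded too. Since $\partial_3H(0)=\partial_4H(0)$, the linear Taylor term of the inner average is
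\[
\tfrac r2(\partial_1+\partial_2)H(0)+r\,\partial_4H(0)=\tfrac r2(\partial_1+\partial_2+\partial_3+\partial_4)H(0)=0 .
\]
Hence $\cE^\pi(f,h)=H(0)+O(\epsilon^2)$, which proves \eqref{eq:bias1}.

\emph{Step 4: limit spaces.}
Take $\epsilon$ as in Remark~\ref{rem:generic}. Apply the above to $(M_i,\rho_i)$ and
\[
\cA_i=\{(x,y):\tilde d(\Phi_ix,\Phi_iy)<\epsilon\},
\]
which lies in $\{d_{M_i}<2L\epsilon\}$ for large $i$. The corresponding values of $\eta$ converge to that of $M$. If $h$ is a finite linear combination of eigenfunctions on $M$, use the same combination of eigenfunctions on $M_i$. By \eqref{eq:spec}, every term in \eqref{eq:bias1}--\eqref{eq:bias3} converges. Such $h$ are dense in $H^1(M)$, so the proof is complete.
\end{proof}

\section{Data sets: Concentration estimates}\label{sec:data}
We assume \eqref{eq:range} with a sufficiently large constant, and we put $\xi^2=t/(n\epsilon^m)\le1$. An event is called \emph{likely} if its probability is at least $1-Ce^{-t}$.

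Let $\{p_Q\}$ be a maximal $\epsilon/8$-separated subset of $M$, and put $B_Q=B(p_Q,\epsilon/4)$. There are at most $C\epsilon^{-m}\le Cn$ such balls, and they have bounded overlap. Choose a partition of unity $\{\chi_Q\}$ with $\chi_Q\ge0$, $\chi_Q=0$ outside $B_Q$, and $\Lip\chi_Q\le C/\epsilon$. Write $Q\approx Q'$ if $d_M(p_Q,p_{Q'})<(L+1)\epsilon$. Each $Q$ has at most $C$ such neighbors.

Let $n_Q$ be the number of sample points in $B_Q$. By Chernoff's inequality and a union bound, the event
\begin{equation}\label{eq:count}
cn\epsilon^m\le n_Q\le Cn\epsilon^m\qquad\text{for all }Q
\end{equation}
is likely. On this event all degrees $(D_n)_{ii}$ are comparable to $n\epsilon^m$. Hence $\cB_n(\phi)$ is comparable to $n^{-1}\sum_i\phi_i^2$.

Call a Borel kernel $\zeta$ on $M\times M$ \emph{local} if $|\zeta|\le C\epsilon^{-m}\one_{\{d_M<L\epsilon\}}$. For such a kernel, put
\[
\bar\zeta(x)=\int_M\zeta(x,y)\rho(y)\,dy,\qquad Z_i(\zeta)=\frac1{n-1}\sum_{j\ne i}\zeta(x_i,x_j)-\bar\zeta(x_i).
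\]
Then $|\bar\zeta|\le C$. Define also
\[
U_{QQ'}(\zeta)=\frac1{n(n-1)}\sum_{i\ne j}\chi_Q(x_i)\zeta(x_i,x_j)\chi_{Q'}(x_j)-\iint\chi_Q(x)\zeta(x,y)\chi_{Q'}(y)\rho(x)\rho(y)\,dx\,dy ,
\]
which vanishes unless $Q\approx Q'$.

\begin{lemma}\label{lem:conc}
For each local kernel $\zeta$, the following bounds are likely:
\begin{gather}
\Bigl|\frac1{n(n-1)}\sum_{i\ne j}\zeta(x_i,x_j)-\int_M\bar\zeta\rho\Bigr|\le C\Bigl(\xi^2+\sqrt{\frac tn}\Bigr),\label{eq:c1}\\
\frac1n\sum_i\bar\zeta(x_i)^2\le C\bigl(\|\bar\zeta\|_2^2+\xi^2\bigr),\label{eq:c2}\\
\frac1n\sum_iZ_i(\zeta)^2\le C\xi^2,\qquad\epsilon^{-m}\sum_{Q\approx Q'}U_{QQ'}(\zeta)^2\le C\xi^2 .\label{eq:c3}
\end{gather}
\end{lemma}
\begin{proof}
For \eqref{eq:c1}, symmetrize $\zeta$ and use the Hoeffding decomposition. The linear part is an average of independent centered variables bounded by $C$. By Hoeffding's inequality, it is likely to be at most $C\sqrt{t/n}$. The remainder is a degenerate $U$-statistic $U$ of order two whose kernel is bounded by $b=C\epsilon^{-m}$. Every such statistic satisfies
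\[
\Prob(n|U|>s)\le c_1e^{-c_2s/b}\qquad(s>0)
\]
with absolute constants $c_1,c_2$ \cite[Proposition 2.3]{AG}. So $|U|\le C\xi^2$ is likely.

The bound \eqref{eq:c2} is Bernstein's inequality for the non-negative bounded function $\bar\zeta^2$, together with $t/n\le\xi^2$.

For \eqref{eq:c3} we use the following observation. Suppose that $Y_1,\dots,Y_J$ are random variables, not necessarily independent, with $J\le Cn$ and
\begin{equation}\label{eq:subg}
\Prob(|Y_j|>s)\le Ce^{-cn\epsilon^ms^2}\qquad(0<s\le1).
\end{equation}
Then $J^{-1}\sum_jY_j^2\le C\xi^2$ is likely. Indeed, $\max_j|Y_j|\le1$ is likely by a union bound. Also, each $\exp(\frac c2n\epsilon^m\min\{Y_j^2,1\})$ has expectation at most $C$. By Jensen's inequality, the same holds with $\min\{Y_j^2,1\}$ replaced by its average over $j$. Markov's inequality proves the observation.

Bernstein's inequality gives \eqref{eq:subg} for the centered sample mean of any function that is bounded by $C\epsilon^{-m}$ and supported in a ball of radius $L\epsilon$. Conditioning on $x_i$, we obtain \eqref{eq:subg} for $Z_i(\zeta)$. This proves the first bound in \eqref{eq:c3}.

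For the second bound, put $\zeta_{Q'}(x,y)=\zeta(x,y)\chi_{Q'}(y)$. Let $Y_{QQ'}$ be the centered sample mean of $\epsilon^{-m}\chi_Q\overline{\zeta_{Q'}}$; it satisfies \eqref{eq:subg}. We have
\[
U_{QQ'}(\zeta)=\frac1n\sum_i\chi_Q(x_i)Z_i(\zeta_{Q'})+\epsilon^mY_{QQ'} .
\]
Given $x_i$, at most $C$ of the functions $\zeta_{Q'}(x_i,\cdot)$ are non-zero. So $Y_i=(\sum_{Q'}Z_i(\zeta_{Q'})^2)^{1/2}$ also satisfies \eqref{eq:subg}. On the event \eqref{eq:count}, the Cauchy--Schwarz inequality gives
\[
\epsilon^{-m}\sum_{Q\approx Q'}U_{QQ'}(\zeta)^2\le\frac Cn\sum_iY_i^2+2\epsilon^m\sum_{Q\approx Q'}Y_{QQ'}^2 .
\]
The last sum has at most $C\epsilon^{-m}$ terms. Applying the observation to both sums finishes the proof.
\end{proof}

\section{Discretization and interpolation maps: Comparison of the forms}\label{sec:maps}
We keep the assumptions of Section~\ref{sec:data}. The discretization map is restriction to the sample.

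\begin{proposition}\label{prop:disc}
For every $N$, it is likely that for all $j,j'\le N$,
\[
|(\cE_n-\cE_\epsilon)(f_j,f_{j'})|+|(\cB_n-\cB_\epsilon)(f_j,f_{j'})|\le C\bigl(\xi^2+\sqrt{t/n}\bigr).
\]
\end{proposition}
\begin{proof}
By \eqref{eq:eig}, the kernels
\[
\epsilon^{-2}a(x,y)\bigl(f_j(x)-f_j(y)\bigr)\bigl(f_{j'}(x)-f_{j'}(y)\bigr)\qquad\text{and}\qquad a(x,y)f_j(x)f_{j'}(x)
\]
are local, so \eqref{eq:c1} applies. The diagonal of $A_n$ contributes at most $C/(n\epsilon^m)\le C\xi^2$ to $\cB_n$.
\end{proof}

\begin{definition}
On the event \eqref{eq:count}, let $\phi_Q$ be the mean of $\phi\in\R^n$ over the sample points in $B_Q$. The \emph{interpolation map} is $\Lambda\phi=\sum_Q\phi_Q\chi_Q$.
\end{definition}

We need no sharp constants for this map.

\begin{lemma}\label{lem:interp}
On the event \eqref{eq:count}, every $\phi\in\R^n$ satisfies
\begin{gather}
\epsilon^m\sum_{Q\approx Q'}|\phi_Q-\phi_{Q'}|^2+\frac1n\sum_i|\phi_i-\Lambda\phi(x_i)|^2\le C\epsilon^2\cE_n(\phi),\label{eq:i1}\\
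\cE(\Lambda\phi)\le C\cE_n(\phi),\qquad \cB(\Lambda\phi)+\cB_n(\Lambda\phi)\le C\epsilon^m\sum_Q\phi_Q^2\le C\cB_n(\phi),\label{eq:i2}\\
\cB_n(\phi)\le C\cB(\Lambda\phi)+C\epsilon^2\cE_n(\phi).\label{eq:i3}
\end{gather}
\end{lemma}
\begin{proof}
If $B_Q$ meets $B_{Q'}$, any two sample points in their union are adjacent. Jensen's inequality gives
\begin{gather*}
|\phi_Q-\phi_{Q'}|^2\le\frac1{n_Qn_{Q'}}\sum_{x_i\in B_Q}\sum_{x_j\in B_{Q'}}|\phi_i-\phi_j|^2,\\
|\phi_i-\Lambda\phi(x_i)|^2\le\sum_Q\frac{\chi_Q(x_i)}{n_Q}\sum_{x_j\in B_Q}|\phi_i-\phi_j|^2 .
\end{gather*}
Summing proves \eqref{eq:i1} with the first sum restricted to intersecting balls. Any pair $Q\approx Q'$ is joined, along a geodesic, by a chain of at most $C$ balls in which consecutive balls intersect. Each link occurs in at most $C$ of these chains. This proves \eqref{eq:i1}.

On $B_Q$ we have $\Lambda\phi-\phi_Q=\sum_{Q'}(\phi_{Q'}-\phi_Q)\chi_{Q'}$. Hence, on $B_Q$,
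\[
|\Lambda\phi-\phi_Q|^2+\epsilon^2|\nabla\Lambda\phi|^2\le C\sum_{Q'\approx Q}|\phi_{Q'}-\phi_Q|^2 .
\]
Integrating and using \eqref{eq:i1}, we obtain the energy bound in \eqref{eq:i2} and also
\[
\epsilon^m\sum_Q\phi_Q^2\le C\cB(\Lambda\phi)+C\epsilon^2\cE_n(\phi).
\]
The other bounds in \eqref{eq:i2} follow from Jensen's inequality and \eqref{eq:count}. Finally, $\cB_n(\phi)\le2\cB_n(\Lambda\phi)+2\cB_n(\phi-\Lambda\phi)$ gives \eqref{eq:i3}.
\end{proof}

\begin{proposition}\label{prop:res}
For every $N$, it is likely that for all $j\le N$ and all $\phi\in\R^n$,
\begin{equation}\label{eq:transfer}
|\cE_n(f_j,\phi)-\cE(f_j,\Lambda\phi)|+|\cB_n(f_j,\phi)-\cB(f_j,\Lambda\phi)|\le C(\sqrt\eta+\xi)\|\phi\|_{1,n}.
\end{equation}
In particular,
\begin{equation}\label{eq:res}
|\cE_n(f_j,\phi)-\lambda_j\cB_n(f_j,\phi)|\le C(\sqrt\eta+\xi)\|\phi\|_{1,n}.
\end{equation}
\end{proposition}
\begin{proof}
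Write $f=f_j$ and $h=\Lambda\phi$. We work on the event \eqref{eq:count} and on the events of Lemma~\ref{lem:conc} for the local kernels
\[
\zeta_0(x,y)=a(x,y)f(x),\qquad\zeta_1(x,y)=\epsilon^{-1}a(x,y)\bigl(f(x)-f(y)\bigr).
\]
These events do not depend on $\phi$.

We first replace $\phi$ by $h$. By the symmetry of $a$, we have $\cE_\epsilon(f,\varphi)=2(m+2)\epsilon^{-1}\int\varphi\bar\zeta_1\rho$ for every $\varphi$. So \eqref{eq:bias3} implies $\|\bar\zeta_1\|_2\le C\sqrt\eta$. In the same way,
\[
\cE_n(f,\phi-h)=\frac{2(m+2)}{\epsilon n}\sum_i\bigl(\phi_i-h(x_i)\bigr)\bigl(\bar\zeta_1(x_i)+Z_i(\zeta_1)\bigr).
\]
By \eqref{eq:i1}, \eqref{eq:c2}, and \eqref{eq:c3}, its absolute value is at most $C(\sqrt\eta+\xi)\cE_n(\phi)^{1/2}$. Also, $|\cB_n(f,\phi-h)|\le C\epsilon\,\cE_n(\phi)^{1/2}$ by \eqref{eq:i1}.

Next we replace the discrete forms by the nonlocal ones. Since
\[
h(x)-h(y)=\sum_{Q,Q'}(\phi_Q-\phi_{Q'})\chi_Q(x)\chi_{Q'}(y),
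\]
we have
\begin{align*}
(\cE_n-\cE_\epsilon)(f,h)&=\frac{m+2}\epsilon\sum_{Q\approx Q'}(\phi_Q-\phi_{Q'})U_{QQ'}(\zeta_1),\\
(\cB_n-\cB_\epsilon)(f,h)&=\sum_{Q\approx Q'}\phi_QU_{QQ'}(\zeta_0)+\frac{\sum_if(x_i)h(x_i)}{n(n-1)\omega_m\epsilon^m}.
\end{align*}
By the Cauchy--Schwarz inequality, \eqref{eq:c3}, and Lemma~\ref{lem:interp}, both are $O(\xi\|\phi\|_{1,n})$.

Finally, \eqref{eq:bias2} and \eqref{eq:i2} replace the nonlocal forms by $\cE$ and $\cB$, at a cost of $C\sqrt\eta\,\|\phi\|_{1,n}$. This proves \eqref{eq:transfer}. The identity $\cE(f_j,h)=\lambda_j\cB(f_j,h)$ gives \eqref{eq:res}.
\end{proof}

\section{Estimates for the eigenvalues and eigenfunctions}\label{sec:main}
\subsection{Proofs of the main theorems}
Put
\[
\delta_*=\delta+V_{1,\epsilon}=\eta+\xi^2+\sqrt{t/n}.
\]
By Theorem~\ref{thm:V}, $\delta_*\le C\delta$ when $\tilde d$ is Euclidean, and $\delta_*\le C(\delta+\epsilon^{2-\kappa})$ in general. So Theorems~\ref{thm:EV} and~\ref{thm:EF} follow from the next two theorems, which hold for every $M\in\cMb$ and every metric $\tilde d$ with $\tilde d\le d_M\le L\tilde d$.

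\begin{theorem}[Eigenvalue approximation]\label{thm:EVfull}
For every $k\ge1$, under \eqref{eq:range}, it is likely that $\hat\lambda_k\le C$ and $|\hat\lambda_k-\lambda_k|\le C\delta_*$.
\end{theorem}
\begin{proof}
\emph{Step 1: a rough bound.}
The volume bounds give $\diam M\ge c$. So there are $r_0=r_0(m,K,D,v,k)>0$ and points $y_0,\dots,y_k$ at mutual distances at least $4r_0$. If $L\epsilon\le r_0$, the functions $(1-d_M(y_j,\cdot)/r_0)_+$ are orthogonal for both $\cE_n$ and $\cB_n$. On the event \eqref{eq:count}, and for $C\epsilon\le1$, each has $\cE_n\le C$ and $\cB_n\ge c$. Hence $\hat\lambda_k\le C$. In the rest of the proof we may therefore assume that $\delta_*$ is smaller than any fixed constant.

\emph{Step 2: the upper bound.}
Let $N\ge k$, to be fixed in Step 3, and let $F_N=\spanv\{f_0,\dots,f_N\}$. By Propositions~\ref{prop:bias} and~\ref{prop:disc}, it is likely that
\begin{equation}\label{eq:ritz}
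|\cE_n(f)-\cE(f)|+|\cB_n(f)-\cB(f)|\le C_N\delta_*\cB(f)\qquad(f\in F_N).
\end{equation}
In particular, restriction to the sample is injective on $F_N$. The min-max principle on $F_k$ gives $\hat\lambda_k\le\lambda_k+C_N\delta_*$.

\emph{Step 3: coercivity on the complement.}
We work also on the event of Proposition~\ref{prop:res}. Let $\psi\in\R^n$ be $\cB_n$-orthogonal to $F_N$. By \eqref{eq:transfer}, $|\cB(f_j,\Lambda\psi)|\le C_N\sqrt{\delta_*}\,\|\psi\|_{1,n}$ for $j\le N$. Expanding $\Lambda\psi$ in eigenfunctions gives
\[
\cB(\Lambda\psi)\le C_N\delta_*\|\psi\|_{1,n}^2+\lambda_{N+1}^{-1}\cE(\Lambda\psi).
\]
By \eqref{eq:i2} and \eqref{eq:i3}, there is $C_0$, independent of $N$, such that
\[
\cB_n(\psi)\le\bigl(C_0\lambda_{N+1}^{-1}+C_N\delta_*\bigr)\|\psi\|_{1,n}^2 .
\]
Using \eqref{eq:eig}, fix $N$, depending only on the parameters and $k$, so that $C_0(\lambda_k+1)\le\lambda_{N+1}/4$. For small $\delta_*$ we obtain
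\begin{equation}\label{eq:coer}
\cE_n(\psi)-\lambda_k\cB_n(\psi)\ge\tfrac12\|\psi\|_{1,n}^2 .
\end{equation}

\emph{Step 4: the lower bound.}
Consider the vectors $\phi=f+\psi$ with $f\in\spanv\{f_k,\dots,f_N\}$ and $\psi$ as in Step 3. They form a subspace of codimension $k$ in $\R^n$. Since $\cB_n(f_j,\psi)=0$ for $j\le N$, the residual bound \eqref{eq:res} gives
\[
|\cE_n(f,\psi)|\le C\sqrt{\delta_*}\,\cB(f)^{1/2}\|\psi\|_{1,n}.
\]
We also have $\cE(f)\ge\lambda_k\cB(f)$. Combining these with \eqref{eq:ritz} and \eqref{eq:coer}, we get
\begin{align*}
\cE_n(\phi)-\lambda_k\cB_n(\phi)&\ge-C\delta_*\cB(f)-C\sqrt{\delta_*}\,\cB(f)^{1/2}\|\psi\|_{1,n}+\tfrac12\|\psi\|_{1,n}^2\\
&\ge-C\delta_*\cB(f)\ge-C\delta_*\cB_n(\phi).
\end{align*}
The last step uses $\cB(f)\le2\cB_n(f)\le2\cB_n(\phi)$. The max-min principle gives $\hat\lambda_k\ge\lambda_k-C\delta_*$.
\end{proof}

\begin{theorem}[Eigenfunction approximation]\label{thm:EFfull}
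Under \eqref{eq:range}, if $\gamma>0$, the conclusion of Theorem~\ref{thm:EF} holds with $\delta_*$ in place of $\delta$.
\end{theorem}
\begin{proof}
We work on the events above for all indices up to $l+1$. The vectors $\phi$ and $f$ in the statement always satisfy $\|\phi\|_{1,n}+\|f\|_{1,n}\le C$. So we may assume that $\delta_*/\gamma^2$ is small. Theorem~\ref{thm:EVfull} then gives $|\hat\lambda_i-\lambda_j|\ge\gamma/2$ for $j\in[k,l]$ and $i\notin[k,l]$. Since $\lambda_j\le C$, these indices satisfy
\[
1+\hat\lambda_i\le C\gamma^{-1}|\hat\lambda_i-\lambda_j| .
\]
Let $\phi^0,\dots,\phi^{n-1}$ be $\cB_n$-orthonormal eigenvectors, and let $\Pi$ be the orthogonal projection onto $\spanv\{\phi^k,\dots,\phi^l\}$. For $j\in[k,l]$, write $f_j=\sum_ic_i\phi^i$ on the sample. Taking the supremum over test vectors in \eqref{eq:res} gives
\[
\sum_i\frac{(\hat\lambda_i-\lambda_j)^2}{1+\hat\lambda_i}\,c_i^2\le C\delta_* .
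\]
Consequently
\[
\|f_j-\Pi f_j\|_{1,n}^2=\sum_{i\notin[k,l]}(1+\hat\lambda_i)c_i^2\le C\gamma^{-2}\delta_* .
\]
The same bound follows for every $f\in\spanv\{f_k,\dots,f_l\}$ with $\cB(f)=1$. By \eqref{eq:ritz}, such $f$ satisfy $\cB_n(\Pi f)=1+O(\gamma^{-2}\delta_*)$. Thus $\Pi$ is injective on $\spanv\{f_k,\dots,f_l\}$, and by dimension it maps this space onto its range. Every $\phi$ in the statement is therefore $\Pi f/\cB_n(\Pi f)^{1/2}$ for some such $f$, and
\[
\|\phi-f\|_{1,n}\le\|\phi-\Pi f\|_{1,n}+\|\Pi f-f\|_{1,n}\le C\gamma^{-1}\sqrt{\delta_*}.\qedhere
\]
\end{proof}

\subsection{Examples and sharpness}
The case $p=1$ of the next proposition is due to Aino \cite[Lemma 3.2]{Aino}.

\begin{proposition}\label{prop:II}
Let $M\in\cM$, and let $\tilde d$ come from a smooth isometric embedding with second fundamental form $II$. Then
\[
\epsilon^{-m}S_\epsilon\le C\epsilon^p\int_M|II|^p\qquad(1\le p\le2,\ L\epsilon\le1).
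\]
\end{proposition}
\begin{proof}
Put $\beta(u)=\int_0^{L\epsilon}|II|(\gamma_u(s))\,ds$. On $[0,L\epsilon]$, the unit tangent of $\iota\circ\gamma_u$ stays within $\beta(u)$ of its initial value. Hence $\tilde d(\gamma_u(0),\gamma_u(s))\ge s(1-\beta(u)^2/2)$ there. The set of $s\in[\epsilon,L\epsilon]$ for which this distance is less than $\epsilon$ therefore has length at most $C\epsilon\min\{1,\beta(u)^2\}$. Polar coordinates give
\[
\epsilon^{-m}S_\epsilon\le C\int_{UM}\min\{1,\beta^2\}\,d\mu\le C\int_{UM}\beta^p\,d\mu .
\]
Jensen's inequality and the invariance of $\mu$ finish the proof.
\end{proof}

\begin{remark}
Consider the spindle with metric $ds^2+\frac12\sin^2s\,g_{\mathbb S^{m-1}}$, $0<s<\pi$, realized as a convex hypersurface of revolution in $\R^{m+1}$. It is a non-collapsed limit of smooth convex hypersurfaces. It satisfies $|II|\le C/r$, where $r$ is the distance to the two tips. Applying the preceding argument on $\{r\ge2L\epsilon\}$ gives
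\[
\epsilon^{-m}S_\epsilon\le C\int_M\min\{1,\epsilon^2/r^2\}.
\]
So the error in \eqref{eq:new} is $O(\epsilon^2)$ for $m\ge3$ and $O(\epsilon^2\log(1/\epsilon))$ for $m=2$. For $m=2$, the bound \eqref{eq:old} does not give convergence.
\end{remark}

Finally, we show that both terms in \eqref{eq:new} are needed. Let $M=\R^m/(2\pi\mathbb Z)^m$ with the uniform density. Let $\tilde d_0$ be the Euclidean metric induced by the isometric embedding $\iota_0(x)=(e^{ix_1},\dots,e^{ix_m})$.

\begin{proposition}\label{prop:sharp}
Let $\epsilon=(\log n/n)^{1/(m+2)}$. The eigenvalue bounds below hold with probability tending to one as $n\to\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\tilde d=\tilde d_0$, we have $\epsilon^{-m}S_\epsilon\le C\epsilon^2$. For each sufficiently large fixed $k$, we have $\lambda_k-\hat\lambda_k\ge c\epsilon^2$.
\item For every $\sigma=\sigma_n\in[C\epsilon^2,1/2]$, there is a smooth isometric embedding with $d_M\le3\tilde d$ for which $c\sigma\le\epsilon^{-m}S_\epsilon\le C\sigma$ and $\hat\lambda_1-\lambda_1\ge c\sigma$.
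\end{enumerate}
\end{proposition}
\begin{proof}
Take $t=\sqrt{\log n}$. Since $m\ge2$, we have $\xi^2+\sqrt{t/n}=o(\epsilon^2)$.

(i) The set $\Omega_\epsilon=\{z:\tilde d_0(0,z)<\epsilon\}$ lies between the flat balls of radii $\epsilon$ and $\epsilon(1+C\epsilon^2)$. This gives the bound on $S_\epsilon$. By translation invariance, $\cE_\epsilon$ and $\cB_\epsilon$ are diagonal in the Fourier basis. At frequency $p\in\mathbb Z^m$, their ratio is
\[
\frac{m+2}{\epsilon^2|\Omega_\epsilon|}\int_{\Omega_\epsilon}\bigl(2-2\cos\langle p,z\rangle\bigr)\,dz\le|p|^2+\bigl(C|p|^2-c|p|^4\bigr)\epsilon^2+C_p\epsilon^4 ,
\]
where $C$ and $c$ depend only on $m$. The eigenvalues of the torus are the integers $|p|^2$. So if $\lambda_k$ is large and $\epsilon$ is small, the ratio is at most $\lambda_k-c\epsilon^2$ for all $p$ with $|p|^2\le\lambda_k$. Proposition~\ref{prop:disc} and the min-max principle prove (i).

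(ii) First consider $\tilde d=\sqrt{1-\sigma}\,\tilde d_0$. Its graph at scale $\epsilon$ is the graph of $\tilde d_0$ at scale $\epsilon/\sqrt{1-\sigma}$. Hence $\epsilon^{-m}S_\epsilon$ is comparable to $\sigma$. Theorem~\ref{thm:EV}, applied to $\tilde d_0$, gives
\[
\hat\lambda_1=\frac{\lambda_1+O(\epsilon^2)}{1-\sigma}\ge\lambda_1+c\sigma .
\]
Now consider the isometric embeddings
\[
x\mapsto\bigl(\sqrt{1-\sigma}\,\iota_0(x),\ \sqrt\sigma\,J^{-1}\iota_0(Jx)\bigr),\qquad J=1,2,\dots
\]
Their Euclidean metrics are at least $\sqrt{1-\sigma}\,\tilde d_0\ge d_M/3$, and they converge uniformly to $\sqrt{1-\sigma}\,\tilde d_0$ as $J\to\infty$. For fixed $n$, the values of $S_\epsilon$ converge, and the probability that the two graphs coincide tends to one. It suffices to choose $J=J_n$ large.
\end{proof}

\appendix
\section{Bounds for eigenfunctions with a Lipschitz density}\label{app}
We treat the drift in $\Delta^N_\rho$ as a bounded perturbation of $\Delta$. This is why no bound on $\Hess\log\rho$ is needed.

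\begin{lemma}\label{lem:eig}
Let $M\in\cM$, and let $\rho$ be as in the introduction. Then
\[
cj^{2/m}-1\le\lambda_j\le C_j,\qquad\|f_j\|_\infty+\|\nabla f_j\|_\infty+\|\Hess f_j\|_2\le C_j ,
\]
where $c$ does not depend on $j$.
\end{lemma}
\begin{proof}
The volume bounds give $c\le\rho\le C$ and $|\nabla\log\rho|\le C$. By the min-max principle, $\lambda_j$ is within a factor $\alpha^2$ of $\lambda_j(\Delta)$. The disjointly supported test functions from Step 1 of the proof of Theorem~\ref{thm:EVfull} give $\lambda_j(\Delta)\le C_j$. By \eqref{eq:gauss},
\[
(j+1)e^{-s\lambda_j(\Delta)}\le\int_Mp_s(x,x)\,dx\le Cs^{-m/2}\qquad(0<s\le1).
\]
Taking $s=\min\{1,\lambda_j(\Delta)^{-1}\}$ gives the lower bound.

The function $f=f_j$ solves
\[
\Delta f=\lambda_jf+2\langle\nabla\log\rho,\nabla f\rangle .
\]
By elliptic regularity it lies in $W^{2,p}$ for all finite $p$, so $G=\|\nabla f\|_\infty$ is finite. Since $\|f\|_2\le C$, we have $\|f\|_\infty\le C+DG$, and hence $\|\Delta f\|_\infty\le C_j(1+G)$.

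By \eqref{eq:BE} and \eqref{eq:gauss}, for $0<s\le1$,
\[
\|\nabla P_sh\|_\infty\le Cs^{-1/2}\|h\|_\infty,\qquad\|\nabla P_sh\|_\infty\le Cs^{-1/2-m/4}\|h\|_2 .
\]
The identity $f=P_\tau f+\int_0^\tau P_s\Delta f\,ds$ therefore gives
\[
G\le C\tau^{-1/2-m/4}+C_j\sqrt\tau\,(1+G)\qquad(0<\tau\le1).
\]
Choosing $\tau$ with $C_j\sqrt\tau\le1/2$ bounds $G$, and then also $\|f\|_\infty$ and $\|\Delta f\|_\infty$. The Hessian bound follows from \eqref{eq:boch}.
\end{proof}

\end{document}
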